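\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
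\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Stokes--Buckley--Leverett system.\\ Solvability without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chemetov and Neves on the solvability
of the initial-boundary value problem for the Stokes--Buckley--Leverett system.
The strong convergence of the approximate saturations follows from one linear
inequality and one explicit test function. No defect measures, no traces of the
kinetic function and no renormalization theorem are used.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof of the existence theorem of Chemetov, Neves \cite{CN} for
the system
\[
\partial_t u+\dv\big(\bv\,g(u)\big)=0,\qquad
\tau\,\partial_t\bv-\nu\Delta\bv+h(u)\bv=-\nabla p,\qquad \dv\bv=0 .
\]
It models a mixture of two immiscible incompressible fluids in a porous medium,
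with saturation $u$ and total velocity $\bv$; see \cite{CN} for its derivation,
and Coclite et al.\ \cite{CKMR,CMRW} for other regularizations of Darcy's law.
The velocity has one space derivative in $L^2$ and may be unbounded, the fluid
crosses the boundary, and $g$ may be affine on intervals. The main difficulty is
the strong compactness of approximate saturations $u^\e$. Equivalently, the weak
limit $f$ of the kinetic functions $\one_{\{k<u^\e\}}$ must be shown to take only
the values $0$ and $1$.

The proof in \cite{CN} is based on the kinetic formulation of Lions, Perthame,
Tadmor \cite{LPT}, as used by Dalibard, Perthame \cite{DP}; see also Chemetov
\cite{C} for a related system. It constructs two defect measures, initial and
lateral traces of $f$, and two boundary defect functions. It then renormalizes
the kinetic equation and estimates a boundary layer. The boundary also takes much
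of the work in the theory for regular fluxes, where we mention Szepessy \cite{Sz},
Otto \cite{O}, Vovelle \cite{V}, Ben Moussa, Szepessy \cite{BS} and Imbert,
Vovelle \cite{IV}. These works rely on weak traces or on one-sided mollifiers in
boundary charts.

\smallskip
Here all these steps are replaced by one substitution. The viscous equation gives
a linear inequality for $f$. Its test functions must be monotone in $k$ and, on
the boundary, must have the sign of $k-c$ for a constant $c$. We extend $f$
outside the domain by $\one_{\{k<c\}}$, mollify it with an \emph{even} kernel, and
test essentially with one minus twice the result. This function is monotone. It
also has the required sign, whatever $f$ does near the boundary, since at a
boundary point only half of the kernel lies in the domain. Evenness also makes
the quadratic term vanish in the limit. The initial and lateral data are treated
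together, and they need not be regularized.

Several ingredients are borrowed. The viscous approximation with a Robin
condition and the lifting of the boundary velocity come from \cite{CN}. Test
functions monotone in $k$ appear in the variational formulations of Panov and of
Brenier \cite{B}; see the account in Perepelitsa \cite{Pe}. The sign condition
corresponds to Otto's boundary entropies \cite{O}. The use of $|\chi|-\chi^2$ is
due to Perthame \cite{P}, and Lemma \ref{skew} is a symmetric form of the
commutator computation of DiPerna, Lions \cite{DL}. What appears to be new is the
test function \eqref{test}, and the way in which it disposes of the boundary.

Apart from Schauder's theorem and standard facts on Sobolev spaces, we use only
the three classical results recalled in Section \ref{s:not}. The main theorem of
\cite{CN} is stated in Section \ref{s:stat} and proved in Section \ref{s:ex}. In
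Section \ref{s:qs} the same argument gives existence for $\tau=0$.

\section{Functional notation and background}\label{s:not}

Fix $T>0$ and a bounded domain $\Omega\subset\R^d$, $d\in\{1,2,3\}$, with $C^2$
boundary $\Gamma$ and outer normal $\bn$. Put $\Omega_T=(0,T)\times\Omega$,
$\Gamma_T=(0,T)\times\Gamma$ and $\bb_\bn=\bb\cdot\bn$. Lebesgue and surface
measures are often omitted from integrals, and $\nabla$ acts on $\bx$ only.

For $s=0,1$, let $\bV^s(\Omega)$ be the space of solenoidal fields in
$\bH^s(\Omega)$. The normal trace is continuous from $\bV^0(\Omega)$ to
$H^{-1/2}(\Gamma)$. The space $\cV=\bV^1(\Omega)\cap\bH^1_0(\Omega)$ is dense in
$\cH=\{\bw\in\bV^0(\Omega):\bw_\bn=0\}$, see \cite[Ch.~I, \S1]{T}. We write
$\bV^{-1}(\Omega)=\cV'$. On the boundary we use
\begin{gather*}
\bV^{1/2}(\Gamma)=\Big\{\bbeta\in\bH^{1/2}(\Gamma):\int_\Gamma\bbeta_\bn=0\Big\},
\qquad \bV^{-1/2}(\Gamma)=\big(\bV^{1/2}(\Gamma)\big)',\\
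\mathbf{G}(\Gamma_T)=L^2(0,T;\bV^{1/2}(\Gamma))\cap H^1(0,T;\bV^{-1/2}(\Gamma)).
\end{gather*}

\medskip\noindent
\textbf{(A) Lions' theorem} \cite[Ch.~XVIII]{DaL}. Let $X\subset Y\subset X'$ be a
Gelfand triple of separable Hilbert spaces, and put
$W(X)=L^2(0,T;X)\cap H^1(0,T;X')$. Then $W(X)\subset C([0,T];Y)$, and
$C^1([0,T];X)$ is dense in $W(X)$. Let $A(t):X\to X'$ be linear, weakly
measurable and uniformly bounded, with
$\langle A(t)w,w\rangle\ge\alpha\|w\|_X^2-\lambda\|w\|_Y^2$ for some $\alpha>0$,
$\lambda\in\R$. Then $w'+Aw=F$, $w(0)=w_0$ has a unique solution $w\in W(X)$,
which depends continuously on $(F,w_0)\in L^2(0,T;X')\times Y$.

The density statement gives the usual chain rule. If $u\in W(H^1(\Omega))$,
$\eta\in C^1(\overline\Omega_T\times\R)$ and $\partial_s\eta(t,\bx,s)$ is
Lipschitz, then
\begin{equation}\label{chain}
\frac{d}{dt}\int_\Omega\eta(\cdot,u)
=\langle\partial_tu,\partial_s\eta(\cdot,u)\rangle
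+\int_\Omega(\partial_t\eta)(\cdot,u).
\end{equation}

\noindent
\textbf{(B) The Aubin--Lions--Simon lemma} \cite[Corollary 4]{S}. Let
$X_0\subset X_1\subset X_2$ be Banach spaces, the first embedding being compact.
A bounded family in $L^2(0,T;X_0)$ whose time derivatives are bounded in
$L^1(0,T;X_2)$ is relatively compact in $L^2(0,T;X_1)$.

\medskip\noindent
\textbf{(C) The stationary Stokes problem} \cite{Cat}, \cite[Ch.~I, \S2]{T}. Let
$d=2,3$. For $\mathbf F\in\bL^2(\Omega)$ and $\bbeta\in\bV^{1/2}(\Gamma)$, the
problem $-\Delta\bz+\nabla\pi=\mathbf F$, $\dv\bz=0$, $\bz|_\Gamma=\bbeta$ has a
unique weak solution $\bz\in\bV^1(\Omega)$, which depends continuously on the
data. If $\bbeta=0$, then
$\|\bz\|_{\bH^2}+\|\pi\|_{H^1/\R}\le C\|\mathbf F\|_{\bL^2}$.

\begin{lemma}\label{lift}
Each $\bb\in\mathbf G(\Gamma_T)$ is the trace of a field
$\bB\in L^2(0,T;\bV^1(\Omega))\cap H^1(0,T;\bV^0(\Omega))$.
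\end{lemma}

\begin{proof}
If $d=1$, then $\bb$ has the same value at both end points, and we take
$\bB=\bb$. Otherwise let $R\bbeta$ be the solution in (C) with data $(0,\bbeta)$,
and let $(\bz,\pi)$ be the solution with data $(R\bbeta,0)$. Fix the constant in
$\pi$ so that $\partial_\bn\bz-\pi\bn\in\bV^{1/2}(\Gamma)$. Since
$\int_\Omega\nabla R\bbeta:\nabla\bz=0$, Green's formula gives
\[
\|R\bbeta\|_{\bL^2}^2=-\int_\Gamma(\partial_\bn\bz-\pi\bn)\cdot\bbeta
\le C\|R\bbeta\|_{\bL^2}\|\bbeta\|_{\bV^{-1/2}(\Gamma)} .
\]
Hence $R$ extends to a bounded operator from $\bV^{-1/2}(\Gamma)$ to
$\bV^0(\Omega)$, and we take $\bB=R\bb$.
\end{proof}

In particular $\bb_\bn=\bB_\bn\in C([0,T];H^{-1/2}(\Gamma))$.

\section{Formulation of the Stokes \textit{B-L} system}\label{s:stat}

For $\nu,\tau>0$, the problem \textbf{IBVP}$_\tau$ consists of the equations
\begin{equation}\label{sys}
\partial_t u+\dv\big(\bv\,g(u)\big)=0,\qquad
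\tau\,\partial_t\bv-\nu\Delta\bv+h(u)\bv=-\nabla p,\qquad \dv\bv=0
\end{equation}
in $\Omega_T$, with $(u,\bv)=(u_b,\bb)$ on $\Gamma_T$ and $(u,\bv)=(u_0,\bv_0)$ at
$t=0$. The data are measurable and satisfy
\begin{gather}
g,h\in W^{1,\infty}_{\rm loc}(\R),\quad h\ge h_0>0,\quad 0\le u_0,u_b\le1,\quad
\bb\in\mathbf G(\Gamma_T),\label{d1}\\
\bv_0\in\bV^0(\Omega),\qquad
\bv_0\cdot\bn=\bb(0)\cdot\bn\quad\text{in }H^{-1/2}(\Gamma).\label{d2}
\end{gather}
Saturations lie in $[0,1]$. As in \cite[Remark 5.2]{CN}, we may therefore continue
$g$ by constants outside this interval; any other Lipschitz continuation would
do. We put
\[
K=\|g'\|_{L^\infty(\R)},\qquad M=K|\bb_\bn|\in L^2(\Gamma_T),\qquad
h_1=\max_{[0,1]}h .
\]

\begin{definition}\label{weak}
A weak solution of \textbf{IBVP}$_\tau$ is a pair $u\in L^\infty(\Omega_T)$,
$\bv\in L^2(0,T;\bV^1(\Omega))$ with $\bv=\bb$ on $\Gamma_T$ and the following two
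properties. First, for all $c\in\R$ and all
$0\le\phi\in C_0^\infty((-\infty,T)\times\R^d)$,
\begin{multline}\label{ent}
\int_{\Omega_T}\Big(|u-c|\,\partial_t\phi
+\sgn(u-c)\big(g(u)-g(c)\big)\,\bv\cdot\nabla\phi\Big)\\
+\int_{\Gamma_T}M|u_b-c|\,\phi+\int_\Omega|u_0-c|\,\phi(0)\ge0 .
\end{multline}
Second, for all solenoidal $\bphi\in\mathbf C^1(\overline\Omega_T)$ vanishing on
$\Gamma_T$ and at $t=T$,
\begin{equation}\label{mom}
\int_{\Omega_T}\big(\tau\,\bv\cdot\partial_t\bphi-\nu\nabla\bv:\nabla\bphi
-h(u)\,\bv\cdot\bphi\big)+\tau\int_\Omega\bv_0\cdot\bphi(0)=0 .
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{CN}}]\label{main}
Assume \eqref{d1} and \eqref{d2}. For every $\tau>0$, the problem
\textbf{IBVP}$_\tau$ has a weak solution such that $0\le u\le1$ a.e.\ in
$\Omega_T$ and
\begin{equation}\label{est}
\sqrt\tau\,\|\bv\|_{C([0,T];\bV^0(\Omega))}+\|\bv\|_{L^2(0,T;\bV^1(\Omega))}
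+\tau\|\bv\|_{H^1(0,T;\bV^{-1}(\Omega))}\le C .
\end{equation}
For any $\tau_0>0$, the constant $C$ is independent of $\tau\in(0,\tau_0]$.
\end{theorem}

We have written out three conventions that are implicit in \cite{CN}. The fields
$\bphi$ are solenoidal, since \eqref{mom} contains no pressure. The space
$\bV^{-1}(\Omega)$ is the dual of $\cV$. Uniformity in $\tau$ refers to bounded
$\tau$, as it must, since the left side of \eqref{est} is at least
$\sqrt\tau\|\bv_0\|_{\bL^2}$.

\section{Existence of a weak solution}\label{s:ex}

\subsection{Parabolic approximation}

We first solve the velocity equation with a given coefficient. The value
$\tau=0$, for which $\bv_0$ plays no role, is allowed in this subsection.

\begin{lemma}\label{vel}
Let $\tau\ge0$. To each measurable $a:\Omega_T\to[0,h_1]$ there corresponds a
field $\bv=\bv[a]$ with trace $\bb$ which satisfies \eqref{mom}, with $a$ in place
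of $h(u)$, and \eqref{est}, with $C$ independent of $a$. If $0\le a_j\le h_1$ and
$a_j\to a$ in $L^2(0,T;H^{-1}(\Omega))$, then $\bv[a_j]\to\bv[a]$ in
$L^2(0,T;\bV^1(\Omega))$.
\end{lemma}

\begin{proof}
Put $\bv=\bB+\bw$, where $\bw\in L^2(0,T;\cV)$ solves
\[
\tau\langle\partial_t\bw,\bphi\rangle
+\int_\Omega(\nu\nabla\bw:\nabla\bphi+a\,\bw\cdot\bphi)
=-\int_\Omega\big(\nu\nabla\bB:\nabla\bphi+(\tau\partial_t\bB+a\bB)\cdot\bphi\big)
\]
for all $\bphi\in\cV$. For $\tau>0$ we use (A), with $\bw(0)=\bv_0-\bB(0)$, which
belongs to $\cH$ by \eqref{d2}. For $\tau=0$ we use the Lax--Milgram lemma in
$L^2(0,T;\cV)$. The choice $\bphi=\bw$ and Poincar\'e's inequality give
\[
\tau\sup_t\|\bw\|_{\bL^2}^2+\|\bw\|_{L^2(0,T;\cV)}^2
\le C\big(\tau\|\bw(0)\|_{\bL^2}^2+\tau^2\|\partial_t\bB\|_{\bL^2(\Omega_T)}^2
+\|\bB\|_{L^2(0,T;\bH^1)}^2\big).
\]
The equation then bounds $\tau\partial_t\bw$ in $L^2(0,T;\cV')$. This proves
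\eqref{est}, and integration by parts in $t$ gives \eqref{mom}. The same energy
estimate for a difference of two solutions reads
\[
\|\bv[a_j]-\bv[a]\|_{L^2(0,T;\bH^1)}
\le C\|(a_j-a)\,\bv[a]\|_{L^2(0,T;\bH^{-1})}.
\]
The right side tends to zero if $\bv[a]$ is replaced by a field in
$\mathbf C_0^\infty(\Omega_T)$. Such fields are dense in $\bL^2(\Omega_T)$ and
$|a_j-a|\le h_1$, so it tends to zero for $\bv[a]$ as well.
\end{proof}

For $\e\in(0,1)$ we consider the problem
\begin{equation}\label{visc}
\begin{gathered}
\partial_tu^\e+\bv^\e\cdot\nabla g(u^\e)=\e\Delta u^\e,\qquad
\bv^\e=\bv[h(u^\e)]\quad\text{in }\Omega_T,\\
\e\,\partial_\bn u^\e+M(u^\e-u_b)=0\quad\text{on }\Gamma_T,\qquad u^\e(0)=u_0 .
\end{gathered}
\end{equation}
To treat the two kinds of data together, put
$\Sigma=(\{0\}\times\Omega)\cup\Gamma_T$. Define a function $\bar u$ and a finite
measure $\sigma$ on $\Sigma$ by
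\[
(\bar u,d\sigma)=(u_0,\,d\bx)\ \text{ on }\{0\}\times\Omega,\qquad
(\bar u,d\sigma)=(u_b,\,M\,dS\,dt)\ \text{ on }\Gamma_T .
\]

\begin{definition}\label{adm}
Let $c\in[0,1]$, and let $\psi(t,\bx,k)$ be a bounded Borel function on
$\overline\Omega_T\times[0,1]$ that vanishes at $t=T$. Suppose that $\psi$ is
smooth in $(t,\bx)$, each derivative being bounded uniformly in $k$. We call
$\psi$ \emph{$c$-admissible} if
\begin{itemize}
\item[\rm(i)] $\psi$ is nondecreasing in $k$;
\item[\rm(ii)] $(k-c)\,\psi\ge0$ on $\Gamma_T\times[0,1]$.
\end{itemize}
\end{definition}

The next result is proved in Section \ref{s:prop}.

\begin{proposition}\label{par}
Problem \eqref{visc} has a weak solution $u^\e\in W(H^1(\Omega))$ with
\begin{equation}\label{apriori}
0\le u^\e\le1,\qquad \e\|\nabla u^\e\|_{\bL^2(\Omega_T)}^2\le C .
\end{equation}
For every $c\in[0,1]$ and every $c$-admissible $\psi$, it satisfies
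\begin{equation}\label{Ke}
\int_{\Omega_T}\int_c^{u^\e}\big(\partial_t\psi+g'(k)\,\bv^\e\cdot\nabla\psi\big)\,dk
+\int_\Sigma\int_c^{\bar u}\psi\,dk\,d\sigma\ge-C\sqrt\e\,\|\nabla\psi\|_\infty .
\end{equation}
The constant $C$ does not depend on $\e$.
\end{proposition}

\subsection{Passage to the limit as $\e\to0$}

\subsubsection{The limit inequality and the main idea}\label{s:idea}

Fix $\tau>0$. By \eqref{est} and (B), applied to $\bv^\e-\bB$, there is a sequence
$\e\to0$ along which
\begin{equation}\label{conv}
\begin{gathered}
\bv^\e\to\bv\ \text{ in }\bL^2(\Omega_T),\qquad \bv\in L^2(0,T;\bV^1(\Omega)),\\
f^\e:=\one_{\{k<u^\e\}}\rightharpoonup f\ \text{ weakly-$*$ in }
L^\infty(\Omega_T\times(0,1)).
\end{gathered}
\end{equation}
The functions with values in $[0,1]$ that are nonincreasing in $k$ form a closed
convex subset of $L^2(\Omega_T\times(0,1))$. So $f$ has a Borel representative
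with these two properties at every $(t,\bx)$. We extend it by zero for
$(t,\bx)\notin\Omega_T$. Write
\[
L=\partial_t+g'(k)\,\bv\cdot\nabla,\qquad
\iint=\int_{\Omega_T}\int_0^1dk\,d\bx\,dt ,
\]
and, for a given $c\in[0,1]$,
\[
\chi=f-\one_{\Omega_T}\one_{\{k<c\}},\qquad s_c(k)=1-2\cdot\one_{\{k<c\}} .
\]
Thus $s_c(k)=\sgn(k-c)$ for $k\ne c$. Considering $k<c$ and $k\ge c$ separately,
we see that
\begin{equation}\label{alg}
\chi=s_c|\chi|,\qquad |\chi|\le\one_{\Omega_T},\qquad |\chi|-\chi^2=f(1-f).
\end{equation}
Since $\int_c^{u^\e}(\cdots)\,dk=\int_0^1(f^\e-\one_{\{k<c\}})(\cdots)\,dk$, the
limit of \eqref{Ke} is
\begin{equation}\label{K}
\iint\chi\,L\psi+\int_\Sigma\int_c^{\bar u}\psi\,dk\,d\sigma\ge0
\qquad\text{for all $c$-admissible }\psi .
\end{equation}

To see how \eqref{K} will be used, suppose that $\bar u\equiv c$. The function
$\psi=(T-t)(s_c-2\chi)=(T-t)(1-2f)$ satisfies (i). If $L$ is treated as
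skew-symmetric, this choice gives $\iint(|\chi|-\chi^2)\le0$, that is, $f=f^2$.
However, $\psi$ is not smooth and need not satisfy (ii). An even mollification of
$\chi$ repairs both defects: on the boundary the mollified function is
asymptotically at most $1/2$ in modulus, which cancels the factor $2$. The proof
is given in Section \ref{s:lim}.

\subsubsection{Proof of Proposition \ref{par}}\label{s:prop}

We drop the index $\e$.

\smallskip
1. \emph{A fixed point.} Put $\hat r=\min\{1,\max\{r,0\}\}$ and
$E=L^2(0,T;H^{3/4}(\Omega))$. The trace is continuous from $E$ to
$L^2(\Gamma_T)$. For $r\in E$, let $u\in W(H^1(\Omega))$ be the solution, given by
(A), of $u(0)=u_0$ and
\begin{multline*}
\langle\partial_tu,\varphi\rangle+\e\int_\Omega\nabla u\cdot\nabla\varphi
=\int_\Omega g(\hat r)\,\bv[h(\hat r)]\cdot\nabla\varphi\\
-\int_\Gamma\big(\bb_\bn g(\hat r)+M(\hat r-u_b)\big)\varphi
\qquad\text{for all }\varphi\in H^1(\Omega).
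\end{multline*}
By Lemma \ref{vel} and dominated convergence, the right side is a continuous map
from $E$ to $L^2(0,T;H^1(\Omega)')$ with bounded range. By (A) and (B), the map
$r\mapsto u$ is continuous in $E$ and has relatively compact range. Schauder's
theorem gives a fixed point $u$. Put $\bv=\bv[h(\hat u)]$. Green's formula applies
because $H^1(\Omega)\subset L^4(\Omega)$. For a.e.\ $t$ and all
$\varphi\in H^1(\Omega)$ it gives
\begin{equation}\label{wf}
\langle\partial_tu,\varphi\rangle
+\int_\Omega\big(\e\nabla u\cdot\nabla\varphi+\varphi\,\bv\cdot\nabla g(\hat u)\big)
+\int_\Gamma M(\hat u-u_b)\varphi=0 .
\end{equation}

2. \emph{The bounds.} Take $\varphi=u-\hat u$. Then $\varphi\nabla g(\hat u)=0$,
$\nabla u\cdot\nabla\varphi\ge0$ and $(\hat u-u_b)\varphi\ge0$ almost everywhere.
By \eqref{chain}, $\|u-\hat u\|_{L^2(\Omega)}^2$ is nonincreasing, and it vanishes
at $t=0$. Hence $u=\hat u$, and \eqref{wf} is the weak form of \eqref{visc}. Next
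take $\varphi=u$. Since
$\int_\Omega u\,\bv\cdot\nabla g(u)=\int_\Gamma\bb_\bn\int_0^ukg'(k)\,dk$, we get
\[
\e\|\nabla u\|_{\bL^2(\Omega_T)}^2\le\tfrac12|\Omega|+2\|M\|_{L^1(\Gamma_T)} .
\]

3. \emph{The inequality.} Suppose first that $\psi$ is smooth in all variables,
vanishes at $t=T$ and satisfies (i). Take $\varphi=\psi(\cdot,u)$ in \eqref{wf}
and integrate in time. By \eqref{chain}, Green's formula and (i), the four terms
satisfy
\begin{align*}
\int_0^T\langle\partial_tu,\varphi\rangle
&=-\int_{\Omega_T}\int_c^u\partial_t\psi\,dk
-\int_\Omega\int_c^{u_0}\psi|_{t=0}\,dk,\\
\int_{\Omega_T}\varphi\,\bv\cdot\nabla g(u)
&=-\int_{\Omega_T}\int_c^ug'\,\bv\cdot\nabla\psi\,dk
+\int_{\Gamma_T}\int_c^u\bb_\bn g'\,\psi\,dk,\\
\int_{\Gamma_T}M(u-u_b)\varphi
&\ge\int_{\Gamma_T}M\Big(\int_c^u\psi\,dk-\int_c^{u_b}\psi\,dk\Big),\\
\e\int_{\Omega_T}\nabla u\cdot\nabla\varphi
&\ge\e\int_{\Omega_T}\nabla u\cdot(\nabla\psi)(\cdot,u)
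\ge-C\sqrt\e\,\|\nabla\psi\|_\infty .
\end{align*}
The second line uses
$\nabla\int_c^ug'\psi\,dk=\varphi\nabla g(u)+\int_c^ug'\nabla\psi\,dk$. For
Lipschitz $g$, this is checked by first integrating by parts in $k$. The four
left sides add up to zero. Therefore the left side of \eqref{Ke} is at least
\begin{equation}\label{bdry}
\int_{\Gamma_T}\int_c^u\big(M+\bb_\bn g'(k)\big)\psi\,dk
-C\sqrt\e\,\|\nabla\psi\|_\infty .
\end{equation}

Now let $\psi$ be $c$-admissible. Continue it by $\psi|_{k=0}$ for $k<0$ and by
$\psi|_{k=1}$ for $k>1$, and mollify in $k$. This preserves (i) and does not
increase $\|\nabla\psi\|_\infty$. By dominated convergence, the lower bound
\eqref{bdry} holds for $\psi$ itself. Its first term is nonnegative, by (ii) and
$M+\bb_\bn g'\ge0$. This proves \eqref{Ke}. \hfill$\blacksquare$

\subsubsection{Strong convergence. Proof of Theorem \ref{main}}\label{s:lim}

Let $\rho_\kappa(t)=\kappa^{-1}\rho(t/\kappa)$ and
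$\omega_\delta(\bx)=\delta^{-d}\omega(\bx/\delta)$, where $\rho$ and $\omega$ are
smooth, even, nonnegative, of integral one, and supported in the unit balls. Let
$J$ denote convolution in $(t,\bx)$ with $\rho_\kappa(t)\,\omega_\delta(\bx)$.

Since $\Gamma$ is compact and $C^2$, we have
$(\by-\bx)\cdot\bn(\bx)\le C|\by-\bx|^2$ for $\bx\in\Gamma$ and $\by\in\Omega$. An
even kernel gives mass $1/2$ to each half-space bounded by a hyperplane through
the origin. Hence
\begin{equation}\label{half}
J\one_{\Omega_T}(t,\bx)\le\int_{\{\by\cdot\bn(\bx)\le C\delta\}}\omega(\by)\,d\by
\le\frac12+C'\delta\qquad\text{on }\Gamma_T .
\end{equation}

\begin{lemma}\label{skew}
Let $z(t,\bx,k)$ be bounded, measurable, and zero for $(t,\bx)\notin\Omega_T$.
Then
\[
\lim_{\delta\to0}\,\lim_{\kappa\to0}\iint z\,L(Jz)=0 .
\]
\end{lemma}

\begin{proof}
The kernel of $\partial_tJ$ is odd, so $\iint z\,\partial_tJz=0$. Extend $\bv$ to
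a field in $L^2(0,T;\bH^1(\R^d))$, not necessarily solenoidal outside $\Omega$. As
$\kappa\to0$, the remaining term tends to
$\int_0^T\!\int_0^1g'(k)\,I_\delta(t,k)\,dk\,dt$. Omitting $(t,k)$ and using that
$\nabla\omega$ is odd, we have
\begin{align*}
I_\delta&=\int_{\R^{2d}}z(\bx)z(\bx')\,\bv(\bx)\cdot
\nabla\omega_\delta(\bx-\bx')\,d\bx\,d\bx'\\
&=\frac12\int_{\R^{2d}}z(\bx)z(\bx-\delta\by)\,
\frac{\bv(\bx)-\bv(\bx-\delta\by)}{\delta}\cdot\nabla\omega(\by)\,d\bx\,d\by .
\end{align*}
For $|\by|\le1$, the difference quotient is bounded in $\bL^2(\R^d)$ by
$\|\nabla\bv(t)\|_{L^2}$ and converges there to $(\by\cdot\nabla)\bv$. Also
$z(\cdot-\delta\by)\to z$ in $L^2(\R^d)$. Thus
$|I_\delta|\le C\|\nabla\bv(t)\|_{L^2}$. Since
$\int y_j\partial_i\omega\,d\by$ equals $-1$ for $i=j$ and $0$ otherwise,
\[
I_\delta\to-\frac12\int_\Omega z^2\dv\bv=0 .
\]
The lemma follows by dominated convergence.
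\end{proof}

\begin{lemma}\label{red}
The inequality \eqref{K}, for all $c\in[0,1]$, implies $f(1-f)=0$ a.e.
\end{lemma}

\begin{proof}
1. \emph{The test function.} Fix $c\in[0,1]$ and $\theta>0$. Let
$\zeta\in C_0^\infty(\R^{1+d})$ be nonnegative on $\overline\Omega_T$ and zero at
$t=T$. By \eqref{half} and the uniform continuity of $\zeta$, all small
$\delta,\kappa$ satisfy
\begin{equation}\label{two}
J(\zeta\one_{\Omega_T})\le\zeta+\theta\ \text{ on }\overline\Omega_T,\qquad
2J(\zeta\one_{\Omega_T})\le\zeta+\theta\ \text{ on }\Gamma_T .
\end{equation}
Define
\begin{equation}\label{test}
\psi=\zeta\,\big[(\zeta+\theta)\,s_c-2J(\zeta\chi)\big].
\end{equation}
It can be rewritten in two ways:
\begin{align*}
\psi&=\zeta\,\Big[\zeta+\theta-2J(\zeta f)
-2\big(\zeta+\theta-J(\zeta\one_{\Omega_T})\big)\one_{\{k<c\}}\Big],\\
\psi&=s_c\,\zeta\,\big[\zeta+\theta-2J(\zeta|\chi|)\big].
\end{align*}
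Both $f$ and $\one_{\{k<c\}}$ are nonincreasing in $k$, so the first formula and
the first bound in \eqref{two} give (i). The second formula and the second bound
give (ii). Thus $\psi$ is $c$-admissible. The second formula also shows that
$s_c\psi\le\zeta(\zeta+\theta)$. Inserting $\psi$ in \eqref{K}, we obtain
\begin{multline*}
\iint|\chi|\,L(\zeta^2+\theta\zeta)-2\iint\chi\,J(\zeta\chi)\,L\zeta
-2\iint\zeta\chi\,L\big(J(\zeta\chi)\big)\\
+\int_\Sigma\zeta(\zeta+\theta)\,|\bar u-c|\,d\sigma\ge0 .
\end{multline*}
Let $\kappa\to0$, then $\delta\to0$, then $\theta\to0$. The second term tends to
$-\iint\chi^2L(\zeta^2)$. The third tends to zero by Lemma \ref{skew}. In view of
\eqref{alg},
\begin{equation}\label{loc}
-\iint f(1-f)\,L(\zeta^2)\le\int_\Sigma\zeta^2\,|\bar u-c|\,d\sigma .
\end{equation}

2. \emph{Summation.} The left side of \eqref{loc} does not depend on $c$, so we
may choose $c$ locally. Given $\alpha>0$, take a continuous
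$\tilde u:\overline\Omega_T\to[0,1]$ with
$\int_\Sigma|\bar u-\tilde u|\,d\sigma\le\alpha$. Take finitely many
$0\le\zeta_j\in C_0^\infty(\R^{1+d})$ and $c_j\in[0,1]$ such that
$\sum_j\zeta_j^2=1$ on $\overline\Omega_T$ and $|\tilde u-c_j|\le\alpha$ on
$\overline\Omega_T\cap\operatorname{supp}\zeta_j$. Apply \eqref{loc} with
$\zeta=(T-t)\zeta_j$ and $c=c_j$, and sum over $j$:
\[
2\iint(T-t)\,f(1-f)\le T^2\big(1+\sigma(\Sigma)\big)\,\alpha .
\]
Since $\alpha$ is arbitrary and $f(1-f)\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $f$ is nonincreasing in $k$ and takes only the values $0$ and $1$.
Hence $f=\one_{\{k<u\}}$ a.e., where $u=\int_0^1f\,dk\in[0,1]$. By \eqref{conv},
\[
\int_{\Omega_T}|u^\e-u|=\iint|f^\e-f|=\iint(f^\e-f)(1-2f)\to0 .
\]
Consequently $h(u^\e)\to h(u)$ in $L^2(\Omega_T)$, and $\bv=\bv[h(u)]$ by Lemma
\ref{vel}. This gives the boundary condition for $\bv$, the identity \eqref{mom}
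and the estimate \eqref{est}.

For $c\in[0,1]$, the inequality \eqref{ent} is \eqref{K} with the $c$-admissible
function $\psi=\phi\,s_c$. For $c>1$, the left side of \eqref{ent} exceeds its
value at $c=1$ by
\[
\int_{\Gamma_T}\Big(M(c-1)+\bb_\bn\big(g(c)-g(1)\big)\Big)\phi\ge0 .
\]
The case $c<0$ reduces to $c=0$ in the same way.
\end{proof}

\section{The quasi-stationary Stokes \textit{B-L} system}\label{s:qs}

The problem \textbf{IBVP}$_{\tau=0}$ is obtained by putting $\tau=0$ in
\eqref{sys} and in Definition \ref{weak}, and dropping the initial velocity. It
can be solved directly, without a limit in $\tau$.

\begin{theorem}\label{qs}
Assume \eqref{d1}. Then \textbf{IBVP}$_{\tau=0}$ has a weak solution with
$0\le u\le1$ a.e.\ in $\Omega_T$.
\end{theorem}

\begin{proof}
The assumption $\tau>0$ was used only to obtain the strong convergence of
$\bv^\e$ in \eqref{conv}. Let $G$ be a polynomial. Testing \eqref{wf} with
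$G'(u^\e)\varphi$, where $\varphi\in C_0^\infty(\Omega_T)$, gives
\[
\partial_tG(u^\e)=\dv\Big(\e\nabla G(u^\e)-\bv^\e\int_0^{u^\e}G'g'\,dk\Big)
-\e\,G''(u^\e)|\nabla u^\e|^2 .
\]
The right side is bounded in $L^1(0,T;H^{-2}(\Omega))$, by \eqref{est},
\eqref{apriori} and the embedding $H^2(\Omega)\subset L^\infty(\Omega)$. By (B),
the family $G(u^\e)$ is relatively compact in $L^2(0,T;H^{-1}(\Omega))$. So is
$h(u^\e)$, because $h$ is a uniform limit of polynomials on $[0,1]$. Along a
subsequence, $h(u^\e)$ converges in this space to some $a$ with $0\le a\le h_1$.
Lemma \ref{vel} gives $\bv^\e\to\bv[a]$ in $L^2(0,T;\bV^1(\Omega))$. Thus
\eqref{conv} holds, and the rest of Section \ref{s:ex} applies unchanged.
\end{proof}

\begin{remark}
Theorem \ref{qs} is the existence statement of Theorem 6.2 in the arXiv version
of \cite{CN}. That theorem also asserts
$\partial_t\bv\in L^2(0,T;\bV^1(\Omega))$, which we do not claim. This property
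would force $\partial_t\bb\in L^2(0,T;\bV^{1/2}(\Gamma))$, and for $d\ge2$ that can
fail under \eqref{d1}. An example is
$\bb=\sum_{j\ge1}2^{-j}\sin(2^jt)\,\mathbf e_j$, where the $\mathbf e_j$ are
orthonormal in $\bV^{1/2}(\Gamma)$ and
$\|\mathbf e_j\|_{\bV^{-1/2}(\Gamma)}\le2^{-j}$. Such a sequence exists because
the embedding is compact.
\end{remark}

\end{document}
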